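\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\title{Lifting plane polynomial automorphisms to the free algebra over a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Over a field, the free associative algebra and the polynomial algebra in two variables have the same automorphism group. We prove that this holds over a commutative ring if and only if the ring is seminormal. In particular every automorphism of the plane over $\mathbf{Z}$ or over $k[z]$, tame or wild, has a unique non-commutative lifting. The proof uses a resultant of a rational plane curve and a pair of matrices. A homogeneous version of this resultant shows that Gizatullin's action of the Cremona group on conics preserves degrees, which answers a question of Urech.
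\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring. An automorphism of the free associative algebra $R\langle x,y\rangle$ induces an automorphism of the polynomial algebra, so there is a group homomorphism
\[\pi_R:\Aut_R R\langle x,y\rangle\longrightarrow \Aut_R R[x,y].\]
The lifting problem asks whether it is surjective. When $R$ is a field, $\pi_R$ is bijective by the theorem of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}. Surjectivity then comes from a decomposition into elementary automorphisms, which are lifted one at a time.

Over a ring such a decomposition need not exist, as Nagata's automorphism over $k[z]$ shows \cite{Na}. One can decompose over the field of fractions, but then the factors have denominators, and these are only known to cancel when $x$ and $y$ commute. The two closest earlier results are negative. Belov-Kanel and Yu \cite{BY} proved that Nagata's automorphism does not lift to an automorphism of $k\langle x,y,z\rangle$ fixing $z$. Furter and Kraft \cite{FK} showed that the bijection $\pi_{\mathbf C}$ is not an isomorphism of ind-groups, so the coefficients of the lifting are not regular functions of the given automorphism. As far as we know, the problem was open already for $R=\mathbf Z$ and $R=k[z]$.

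Our main result (Theorem \ref{main}) is that \emph{$\pi_R$ is bijective if and only if $R$ is seminormal}. There is no condition on the characteristic and no finiteness condition. All normal domains are seminormal.

We first attach a resultant to a polynomial curve and a pair of matrices, and check that it is invariant under automorphisms of the free algebra over a field. Then we estimate it for a non-archimedean absolute value, using partial fractions in the parameter of the curve. It follows that a coordinate of the free algebra and its commutative image have the same Gauss norm. This rules out denominators, and the rest of the proof is commutative algebra together with one explicit example.

In the last section we apply a homogeneous version of the resultant to birational maps. Gizatullin \cite{Gi} extended the action of $PGL_3(\mathbf C)$ on conics to a homomorphism $\Phi$ from the Cremona group of $\mathbf P^2$ to that of $\mathbf P^5$. Urech \cite{Ur} suggested that $\deg\Phi(f)=\deg f$ for every $f$, and proved it for polynomial automorphisms. We prove it in general (Theorem \ref{degree}).

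\section{Construction of the matrix resultant}

We write an automorphism as the pair $F=(P,Q)$ of images of $x$ and $y$. It acts by substitution on pairs of elements of any algebra, and we compose automorphisms as such maps. The polynomials $P$ and $Q$ are called coordinates. A bar denotes the commutative image.

Let $K$ be a field. We use the following results of \cite{Ju,vdK,Cz,ML}, for which see also \cite[Chapter 6]{Co}:
\begin{enumerate}
\item The group $\Aut_K K\langle x,y\rangle$ is generated by $(y,x)$ and the maps $(x,\lambda y+\varphi(x))$ with $\lambda\in K^*$, $\varphi\in K[x]$.
\item The homomorphism $\pi_K$ is bijective.
\end{enumerate}

Take $a,b\in K[t]$, not both constant, and put $m=\deg a$, $l=\deg b$. Here every constant, including $0$, has degree $0$. Let $X,Y$ be $n\times n$ matrices over a commutative $K$-algebra $\Lambda$, let $V=\Lambda^n$, and let $V[t]_{<e}$ be the module of polynomials of degree less than $e$ with coefficients in $V$. Consider the Sylvester map
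\begin{equation}\label{sylvester}
V[t]_{<l}\oplus V[t]_{<m}\longrightarrow V[t]_{<l+m},\qquad (u,v)\longmapsto (a-X)u+(b-Y)v.
\end{equation}
In the bases formed by the powers of $t$ it is a square matrix of size $l+m$ whose entries are $n\times n$ blocks. We denote its determinant by $\Res_n(a,b;X,Y)$. For $n=1$ this is the usual resultant of $a-x$ and $b-y$.

The sign $\doteq$ will mean equality up to a factor $c^n$, where $c\in K^*$ depends neither on $n$ nor on the matrices.

\begin{lemma}\label{invariance}
Let $F\in\Aut_K K\langle x,y\rangle$, and put $(a',b')=\bar F(a,b)$ and $(X',Y')=F(X,Y)$. Then
\[\Res_n(a',b';X',Y')\doteq\Res_n(a,b;X,Y).\]
\end{lemma}
\begin{proof}
Since $\bar F$ is invertible, $a'$ and $b'$ are not both constant. It is enough to treat the generators, and $(y,x)$ only permutes the block columns. So let $F=(x,\lambda y+\varphi(x))$.

If $m=0$, then $\deg b'=l$ and both sides are equal to $\det(a-X)^l$.

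Suppose $m>0$. For $N\ge l$ the formula in \eqref{sylvester} defines a map
\[S^N:V[t]_{<N}\oplus V[t]_{<m}\longrightarrow V[t]_{<N+m}.\]
The map $S^{N+1}$ restricts to $S^N$, and on the quotients, which are copies of $V$, it is multiplication by the leading coefficient of $a$. Hence $\det S^N\doteq\Res_n(a,b;X,Y)$. We may therefore compute both resultants with the same large $N$.

We have $\varphi(a)-\varphi(X)=(a-X)\psi$, where $\psi$ is a polynomial in $t$ and $X$. Thus
\[(a-X)u+(b'-Y')v=(a-X)(u+\psi v)+(b-Y)\lambda v.\]
For large $N$ the substitution $(u,v)\mapsto(u+\psi v,\lambda v)$ is an automorphism of the source of $S^N$, with determinant $\lambda^{mn}$.
\end{proof}

\noindent\textbf{Corollary.} For every coordinate $P\in K\langle x,y\rangle$ there are $a,b\in K[t]$, not both constant, and $c\in K^*$ such that for all $n$
\begin{equation}\label{coordinate}
\Res_n(a,b;X,Y)=c^n\det P(X,Y).
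\end{equation}

Indeed, let $F=(P,Q)$ be an automorphism and take $(a,b)=\bar F^{-1}(0,t)$. The claim follows from the lemma, because $\Res_n(0,t;X',Y')=\det(-X')$.

\section{Estimate of the coefficients of a coordinate}

In this section $K$ carries a non-trivial non-archimedean absolute value. For a polynomial $P$ over $K$, in commuting or non-commuting variables, $\|P\|$ is the largest absolute value of its coefficients.

Let $\Omega$ be a complete algebraically closed valued extension of $K$. For $c\in\Omega$ and $r>0$ the formula
\[\Big|\sum g_j(t-c)^j\Big|_{c,r}=\max_j|g_j|r^j\]
defines an absolute value on $\Omega[t]$, hence on $\Omega(t)$. For fixed $g$ it is continuous in $r$. If $r\in|\Omega^*|$, the circle $|z-c|=r$ is a disjoint union of infinitely many open discs of radius $r$, and $|g(z)|=|g|_{c,r}$ on all but finitely many of them.

The next lemma is the case of rational functions of Krasner's Mittag-Leffler theorem, see \cite[Chapter 2]{FP}. We include the short proof.

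\begin{lemma}\label{partial}
Let $D_1,\dots,D_k\subset\Omega$ be disjoint open discs with radii in $|\Omega^*|$. Let $Z$ be the complement of their union, and let $|\cdot|_Z$ be the supremum over $Z$. Suppose that $g\in\Omega(t)$ vanishes at infinity and has no poles in $Z$, and let $g_i$ be the sum of its polar parts at the points of $D_i$. Then
\[|g|_Z=\max_i|g_i|_Z<\infty.\]
\end{lemma}
\begin{proof}
Since $g=\sum g_i$, we have $|g|_Z\le\max|g_i|_Z$. Fix $i$ and write $D_i=\{|z-c|<r\}$. For $\rho<r$ close to $r$ there are expansions
\[g_i=\sum_{j<0}e_j(t-c)^j,\qquad g-g_i=\sum_{j\ge0}e_j(t-c)^j,\]
both convergent for $|\cdot|_{c,\rho}$. So $|g|_{c,\rho}=\max_j|e_j|\rho^j$. Letting $\rho$ tend to $r$ we get $|e_j|r^j\le|g|_{c,r}$ for all $j$. The first expansion is valid for $|t-c|\ge r$, and therefore $|g_i|_Z\le|g|_{c,r}$.

Any other disc $D_j$ which meets the circle $|z-c|=r$ has radius at most $r$, since it does not contain $c$. So this circle has a point $z\in Z$ with $|g(z)|=|g|_{c,r}$. Hence $|g|_{c,r}\le|g|_Z$.
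\end{proof}

We now fix $a,b\in K[t]$, not both constant, and regard $\Res_n=\Res_n(a,b;X,Y)$ as a polynomial in the entries of $X$ and $Y$.

\begin{lemma}\label{estimate}
$\|\Res_n\|\le\|\Res_1\|^n$.
\end{lemma}
\begin{proof}
If $a$ is constant, then $\Res_n=\det(a-X)^l$ has norm at most $\max(1,|a|)^{nl}=\|\Res_1\|^n$. The case of constant $b$ is the same. So assume $l,m\ge1$.

Extend the absolute value to the field of rational functions $K(\xi,\eta)$ by the rule $|h(\xi,\eta)|=\|h\|$ for $h\in K[x,y]$, and choose $\Omega$ containing this field. Put
\[\alpha=a-\xi,\qquad\beta=b-\eta.\]
The sets $\{|\alpha|<1\}$ and $\{|\beta|<1\}$ in $\Omega$ are disjoint. Indeed, at a common point $z$ we would have $|h(a(z),b(z))|=|h(\xi,\eta)|=\|h\|$ for all $h\in K[x,y]$. This is impossible, since $a$ and $b$ are algebraically dependent over $K$.

Each of these sets is a finite union of open discs with radii in $|\Omega^*|$. To see this for $\alpha$, let $c$ be a root. The function $r\mapsto|\alpha|_{c,r}$ increases strictly from $0$ to $\infty$ and is piecewise monomial, so it takes the value $1$ at a unique $r_c\in|\Omega^*|$. For $z\ne c$ we have $|\alpha(z)|\le|\alpha|_{c,|z-c|}$, with equality if $c$ is a root nearest to $z$. Hence $\{|\alpha|<1\}$ is the union of the discs $|z-c|<r_c$. Two discs are nested or disjoint, so Lemma \ref{partial} applies to
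\[Z=\{z\in\Omega:\ |\alpha(z)|\ge1,\ |\beta(z)|\ge1\}.\]

Define norms on $E=\Omega[t]_{<l}\oplus\Omega[t]_{<m}$ and on $E'=\Omega[t]_{<l+m}$ by
\[|(u,v)|=\max\Big(\Big|\frac u\beta\Big|_Z,\Big|\frac v\alpha\Big|_Z\Big),\qquad |w|=\Big|\frac w{\alpha\beta}\Big|_Z,\]
and consider three maps from $E$ to $E'$:
\[T_0(u,v)=\alpha u+\beta v,\qquad T_1(u,v)=u,\qquad T_2(u,v)=v.\]
We have $T_0(u,v)/\alpha\beta=u/\beta+v/\alpha$. Both fractions vanish at infinity, and their poles lie in disjoint families of discs. By Lemma \ref{partial} the map $T_0$ is an isometry, and so it is bijective. The maps $T_1,T_2$ do not increase norms, since $|\alpha|,|\beta|\ge1$ on $Z$. Hence neither do the operators $B_i=T_0^{-1}T_i$ on $E$.

Let $X,Y$ be matrices over $\Omega$ with entries of absolute value at most $1$. As in \cite[Section 2]{Us}, we expand around the generic scalar matrices: write $X=\xi+X_1$ and $Y=\eta+Y_1$. The Sylvester map becomes $T_0\otimes1-T_1\otimes X_1-T_2\otimes Y_1$, so
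\[|\Res_n(X,Y)|=|\Res_1(\xi,\eta)|^n\cdot|\det(1-B_1\otimes X_1-B_2\otimes Y_1)|.\]
The last operator does not increase the maximum norm on $E^n$. Its eigenvalues, and hence its determinant, have absolute value at most $1$. Thus $|\Res_n(X,Y)|\le\|\Res_1\|^n$. The residue field of $\Omega$ is infinite, so the maximum of the left side over all such $X,Y$ is $\|\Res_n\|$.
\end{proof}

The following is a weak form of Amitsur's theorem on generic matrices.

\begin{lemma}\label{generic}
Let $p$ be a non-zero non-commutative polynomial in $x,y$ over a field. Then for some $n$ the polynomial $\det p(X,Y)$ in the entries of two $n\times n$ matrices is non-zero.
\end{lemma}
\begin{proof}
We may assume that $n=\deg p$ is positive. Let $p_n$ be the homogeneous part of degree $n$. Put $Xe_{i+1}=x_ie_i$ and $Ye_{i+1}=y_ie_i$, where $i\in\mathbf Z/n$ and the $x_i,y_i$ are independent commuting variables. A word of length $n$ gives a diagonal matrix, and at each diagonal position different words give different monomials. So $\det p_n(X,Y)\ne0$. This is the homogeneous part of degree $n^2$ of $\det p(X,Y)$.
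\end{proof}

\begin{theorem}\label{norm}
Every coordinate $P$ of $K\langle x,y\rangle$ satisfies $\|P\|=\|\bar P\|$.
\end{theorem}
\begin{proof}
Clearly $\|\bar P\|\le\|P\|$. A non-zero scalar multiple of a coordinate is a coordinate, so assume $\|P\|=1$. Formula \eqref{coordinate} for $n=1$ reads $\Res_1=c\bar P$. Hence Lemma \ref{estimate} gives
\[\|\det P(X,Y)\|\le\|\bar P\|^n\]
for all $n$. By Lemma \ref{generic}, applied to the reduction of $P$ over the residue field, the left side equals $1$ for some $n$. So $\|\bar P\|\ge1$.
\end{proof}

This contains the known fact that over any field $k$ a coordinate satisfies
\begin{equation}\label{samedegree}
\deg P=\deg\bar P.
\end{equation}
Indeed, apply the theorem to $P(sx,sy)$ over $k(s)$, with the absolute value which is trivial on $k$ and has $|s|=2$.

\section{Lifting over a commutative ring}

\subsection{Notations}
We follow Swan \cite{Sw}. A commutative ring $R$ is \emph{seminormal} if it is reduced and, whenever $b,c\in R$ satisfy $b^3=c^2$, there is $a\in R$ with $a^2=b$ and $a^3=c$. A ring extension is \emph{subintegral} if it is integral, induces a bijection on prime ideals, and induces isomorphisms on their residue fields. The residue field of a prime $\mathfrak p$ is denoted by $\kappa(\mathfrak p)$.

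By \cite[Section 2]{Sw}, a proper subintegral extension of $R$ contains an element $t\notin R$ with $t^2,t^3\in R$. It follows that a seminormal ring has no proper reduced subintegral extension, because $a^2=t^2$ and $a^3=t^3$ imply $(a-t)^3=0$.

\subsection{Strategy of the proof}
We are going to prove the following.

\begin{theorem}\label{main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item $\pi_R$ is injective if and only if $R$ is reduced.
\item $\pi_R$ is bijective if and only if $R$ is seminormal.
\end{enumerate}
\end{theorem}

First we consider the $R$-algebra which classifies the liftings of a given automorphism. The case of fields describes its prime ideals, and Theorem \ref{norm} shows that it is finite over $R$. This gives a lifting when $R$ is seminormal. For the converse we construct an automorphism over $\mathbf Z[s^2,s^3]$ whose lifting involves $s$.

\subsection{The algebra of liftings}
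Let $f\in\Aut_R R[x,y]$, and let $d$ bound the degrees of the components of $f$ and $f^{-1}$. Take two pairs $F,F'$ of non-commutative polynomials of degree at most $d$ with indeterminate coefficients. Let $C$ be the commutative $R$-algebra generated by these coefficients, subject to the relations
\[\bar F=f,\qquad \bar F'=f^{-1},\qquad F\circ F'=F'\circ F=(x,y).\]

\begin{lemma}\label{liftings}
The algebra $C$ is finite over $R$. Over each prime $\mathfrak p$ of $R$ there is exactly one prime $\mathfrak q$ of $C$, and $\kappa(\mathfrak q)=\kappa(\mathfrak p)$.
\end{lemma}
\begin{proof}
Every homomorphism from $R$ to a field $K$ has exactly one extension to $C$. This follows from the bijectivity of $\pi_K$ and from \eqref{samedegree}. In particular we get a homomorphism $C\to\kappa(\mathfrak p)$, whose kernel lies over $\mathfrak p$. If $\mathfrak q$ is any prime over $\mathfrak p$, then by uniqueness the map $C\to\kappa(\mathfrak q)$ is the composition $C\to\kappa(\mathfrak p)\to\kappa(\mathfrak q)$. This proves the second assertion.

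The construction of $C$ commutes with base change, and $f,f^{-1}$ have finitely many coefficients. So for the first assertion we may suppose that $R$ is finitely generated over $\mathbf Z$. Let $\mathfrak q$ be a prime of $C$ over $\mathfrak p$. The ring $C/\mathfrak q\subset\kappa(\mathfrak p)$ is generated over $R/\mathfrak p$ by the coefficients of the liftings of $f$ and $f^{-1}$ over $\kappa(\mathfrak p)$. By Theorem \ref{norm} these coefficients belong to every discrete valuation ring of $\kappa(\mathfrak p)$ which contains $R/\mathfrak p$. The normalization of $R/\mathfrak p$ is a noetherian normal domain, so it is either $\kappa(\mathfrak p)$ or an intersection of such rings. Hence $C/\mathfrak q$ is integral over $R$.

Thus an element of $C$ satisfies a monic equation over $R$ modulo each of the finitely many minimal primes of $C$. A power of the product of these equations holds in $C$. So $C$ is integral and finitely generated over $R$, hence finite.
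\end{proof}

\subsection{An automorphism over the cusp}

\begin{lemma}\label{cusp}
There is an automorphism $F=(P,Q)$ of $\mathbf Z[s]\langle x,y\rangle$ over $\mathbf Z[s]$ such that modulo $s^2$
\[P\equiv x+s(2xyx-x^2y-yx^2),\qquad Q\equiv y-s(2yxy-xy^2-y^2x).\]
\end{lemma}
\begin{proof}
Let $L$ be the set of pairs $(p,q)$ of elements of $\mathbf Z\langle x,y\rangle$ for which some automorphism is congruent to $(x+sp,y+sq)$ modulo $s^2$. Composition and inversion show that $L$ is an additive group. It is stable under exchanging the roles of $x$ and $y$, and it contains the subgroup $L_0$ spanned by all $(y^j,0)$ and $(0,x^j)$.

The automorphism which fixes $h=y+x^k$ and sends $x$ to $x+sh^j$ gives the element
\[D_{k,j}=\Big(h^j,\ -\sum_{i=0}^{k-1}x^ih^jx^{k-1-i}\Big)\in L.\]
Let $D'_{3,1}$ be obtained from $D_{3,1}$ by exchanging the roles of $x$ and $y$. Modulo $L_0$ we have
\begin{align*}
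D_{3,1}&\equiv(x^3,\ -x^2y-xyx-yx^2),\\
D'_{3,1}&\equiv(-y^2x-yxy-xy^2,\ y^3),\\
D_{4,1}&\equiv(x^4,\ -x^3y-x^2yx-xyx^2-yx^3).
\end{align*}
Expanding $D_{1,3}$ and $D_{2,2}$ we obtain
\begin{align*}
D_{1,3}-D_{3,1}+D'_{3,1}&\equiv(x^2y+xyx+yx^2,\ -xy^2-yxy-y^2x),\\
D_{2,2}-D_{4,1}&\equiv(x^2y+yx^2,\ -xy^2-y^2x).
\end{align*}
The required pair is twice the first of these two minus three times the second.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $R$ is reduced, two liftings of the same automorphism agree over every $\kappa(\mathfrak p)$, so they are equal. If $R$ is not reduced, take $\epsilon\ne0$ with $\epsilon^2=0$. Then $(x+\epsilon(xy-yx),y)$ is a non-trivial automorphism in the kernel of $\pi_R$. This proves (1).

Let $R$ be seminormal and let $f\in\Aut_R R[x,y]$. Let $C_{red}$ be the quotient of its algebra of liftings by the nilradical. By Lemma \ref{liftings} every prime of $R$ comes from $C_{red}$. As $R$ is reduced, the map $R\to C_{red}$ is injective, and by the same lemma it is a subintegral extension. Hence $C_{red}=R$, and the universal lifting over $C$ gives a lifting of $f$ over $R$.

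Finally let $R$ be reduced and not seminormal. Choose $b,c\in R$ with $b^3=c^2$ which are not the square and the cube of an element of $R$. Let $R'$ be the quotient of $R[t]/(t^2-b,t^3-c)$ by its nilradical. Every map $R\to\kappa(\mathfrak p)$ extends to $R'$: send $t$ to $c/b$ if $b\notin\mathfrak p$, and to $0$ otherwise. So $R\subset R'$, and $t\notin R$.

Take $F$ from Lemma \ref{cusp}. Both $\bar F$ and $\bar F^{-1}$ are congruent to the identity modulo $s^2$, so their coefficients lie in $\mathbf Z[s^2,s^3]$. Substituting $s=t$ we get an automorphism $f$ of $R[x,y]$ together with a lifting over $R'$. In the first component of this lifting the coefficient of $x^2y$ belongs to $-t+R$, so it is not in $R$. By (1) there is no other lifting over $R'$. Thus $f$ is not in the image of $\pi_R$. \qed

\medskip
\noindent\textbf{Corollary 1.} For every normal domain $R$ the map $\pi_R$ is an isomorphism. This applies to $R=\mathbf Z$ and to $R=k[z_1,\dots,z_r]$ for any field $k$.

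\medskip
\noindent\textbf{Corollary 2.} For an algebraically closed field $k$, the homomorphism of ind-groups $\pi_k$ is a homeomorphism.

\medskip
Indeed, both ind-groups are filtered by the affine varieties of pairs of mutually inverse automorphisms of degree at most $d$. By \eqref{samedegree} the map $\pi_k$ gives a bijection between these varieties for each $d$. Lemma \ref{liftings}, applied to the universal automorphism over the coordinate ring of the target, shows that this bijection is a finite morphism. So it is closed.

\section{Action of the Cremona group on conics}

\subsection{Gizatullin's homomorphism}
Here the ground field is $\mathbf C$. By the theorem of Noether and Castelnuovo, the Cremona group $Cr_2$ is generated by $PGL_3$ and $\sigma=(x_0^{-1}:x_1^{-1}:x_2^{-1})$. Identify $\mathbf P^5$ with the space of quadratic forms $q(u)=\sum a_{ij}u_iu_j$, where $a=(a_{ij})$ is a symmetric $3\times3$ matrix. Gizatullin \cite{Gi} proved that the formulas
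\[\Phi(g):a\mapsto g\,a\,g^T\quad(g\in PGL_3),\qquad \Phi(\sigma):a_{ij}\mapsto\frac{a_{ij}}{a_{ii}a_{jj}}\]
define a homomorphism $\Phi$ from $Cr_2$ to the group of birational maps of $\mathbf P^5$. Urech \cite{Ur} proved that $\deg f\le\deg\Phi(f)$ for all $f\in Cr_2$.

Let $A=(A_0,A_1,A_2)$ be a triple of $n\times n$ matrices. We let the generators act by the non-commutative formulas (compare \cite{Gi,Us})
\[(gA)_i=\sum_j g_{ij}A_j\quad(g\in GL_3),\qquad \sigma A=(A_0^{-1},A_1^{-1},A_2^{-1}).\]
For $n=2$ put $q_A(u)=\det(\sum u_iA_i)$. The map $A\mapsto q_A$ is dominant, since it gives the Gram matrix of three vectors for the non-degenerate quadratic form $\det$. We have
\begin{equation}\label{equivariance}
q_{gA}=\Phi(g)q_A,\qquad q_{\sigma A}=\Phi(\sigma)q_A.
\end{equation}
The second equality holds because the adjugate of a $2\times2$ matrix is linear in the matrix and has the same determinant.

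\subsection{The homogeneous resultant}
Let $H_e$ be the space of binary forms of degree $e$, with $H_{-1}=0$. By a curve of degree $d\ge1$ we mean a triple $\gamma\in H_d^3$ without common factor. Two general linear combinations of the $\gamma_i$ are coprime, so the map $H_{d-1}^3\to H_{2d-1}$, $w\mapsto\sum\gamma_iw_i$, is surjective. Its kernel $\Sigma_\gamma$ has dimension $d$. Put $V=\mathbf C^n$ and let $\Res(\gamma;A)$ be the determinant of
\[\Sigma_\gamma\otimes V\longrightarrow H_{d-1}\otimes V,\qquad w\otimes v\longmapsto\sum w_i\otimes A_iv,\]
for a fixed choice of bases in $\Sigma_\gamma$ and $H_{d-1}$. For $n=1$ this is the determinant of moving lines of \cite{SC}. Three properties follow from the definition:
\begin{enumerate}
\item $\Res(\gamma;A)=\det(\sum M_i\otimes A_i)$ for some $d\times d$ matrices $M_i$.
\item $\Res(g\gamma;gA)\doteq\Res(\gamma;A)$ for $g\in GL_3$.
\item If $d=1$ and $\gamma$ parametrizes the line $\sum u_ix_i=0$, then $\Res(\gamma;A)\doteq\det(\sum u_iA_i)$.
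\end{enumerate}

If all $\gamma_i$ are non-zero, we denote by $\sigma\gamma$ the curve obtained from $(\gamma_1\gamma_2,\gamma_0\gamma_2,\gamma_0\gamma_1)$ by removing the common factor. Below $\{i,j,k\}=\{0,1,2\}$.

\begin{lemma}\label{quadratic}
Let $\gamma$ be a curve of degree $d$ with all $\gamma_i\ne0$, and let $m_i=\deg\gcd(\gamma_j,\gamma_k)$. If the matrices $A_i$ are invertible, then
\[\Res(\gamma;A)\doteq\Res(\sigma\gamma;\sigma A)\prod_i(\det A_i)^{d-m_i}.\]
\end{lemma}
\begin{proof}
The forms $\mu_i=\gcd(\gamma_j,\gamma_k)$ are pairwise coprime. So $\gamma_i=\mu_j\mu_k\nu_i$, where $\mu_i\nu_j$ and $\mu_j\nu_i$ are coprime for $i\ne j$. It follows that $\gamma'=\sigma\gamma$ is given by $\gamma'_i=\nu_j\nu_k\mu_i$, that its degree is $d'=2d-m_0-m_1-m_2$, and that $\gcd(\gamma'_j,\gamma'_k)=\nu_i$. Thus passing from $\gamma$ to $\gamma'$ exchanges $\mu$ and $\nu$. Also $d'-\deg\nu_i=d-m_i$.

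If $w\in\Sigma_\gamma$, then $\mu_i$ divides $\gamma_iw_i$ and is coprime to $\gamma_i$. So $w_i=\mu_iz_i$, and the equation of $\Sigma_\gamma$ becomes $\sum\nu_iz_i=0$. The space $W=\bigoplus_i H_{d-1-m_i}$ has dimension $d+d'$, so we get an exact sequence
\[0\longrightarrow\Sigma_\gamma\longrightarrow W\longrightarrow H_{d'-1}\longrightarrow0.\]
Hence $\Res(\gamma;A)$ is, up to a factor $c^n$, the determinant of the map
\[W\otimes V\longrightarrow(H_{d'-1}\oplus H_{d-1})\otimes V,\qquad z\longmapsto\Big(\sum\nu_iz_i,\ \sum\mu_iA_iz_i\Big).\]
In the same way $\Res(\gamma';\sigma A)$ is given by the map
\[W\otimes V\longrightarrow(H_{d-1}\oplus H_{d'-1})\otimes V,\qquad z'\longmapsto\Big(\sum\mu_iz'_i,\ \sum\nu_iA_i^{-1}z'_i\Big).\]
The substitution $z'_i=A_iz_i$ turns the second map into the first, with the two components exchanged. Its determinant is $\prod(\det A_i)^{d-m_i}$.
\end{proof}

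\subsection{Comparison of the degrees}

\begin{theorem}\label{degree}
$\deg\Phi(f)=\deg f$ for every $f\in Cr_2$.
\end{theorem}
\begin{proof}
Let $d=\deg f$. By Urech's inequality it is enough to show that $\deg\Phi(f)\le d$. Write $f=f_r\circ\dots\circ f_1$, where each $f_j$ is $\sigma$ or is given by a matrix in $GL_3$. For a general triple $A$ of $2\times2$ matrices put $A'=f_r\cdots f_1A$. By \eqref{equivariance} we have $q_{A'}=\Phi(f)q_A$ in $\mathbf P^5$.

Take a general $u\in\mathbf C^3$, parametrize the line $\sum u_ix_i=0$, and apply $f_r^{-1},\dots,f_1^{-1}$ to it in turn. None of the resulting curves lies in a coordinate line. The last one, which we call $\gamma_u$, has degree $\deg f^{-1}=d$. At each step we use property (2) or Lemma \ref{quadratic}. The exponents which occur take only finitely many values, so they are the same for all $u$ in some Zariski dense set $U$. Together with property (3) this gives
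\[q_{A'}(u)=c_u\,h(A)\Res(\gamma_u;A)\qquad(u\in U),\]
where $c_u\in\mathbf C^*$ and the non-zero rational function $h$ does not depend on $u$.

By property (1), the polynomial $\Res(\gamma_u;A)$ is homogeneous of degree $2d$ and is invariant under left and right multiplication of the triple by $SL_2$. The group $SL_2\times SL_2$ acts on $2\times2$ matrices as the group $SO_4$ of the form $\det$. By the first fundamental theorem \cite{We}, the invariants of three vectors under $SO_4$ are polynomials in their scalar products. Hence $\Res(\gamma_u;A)=G_u(q_A)$, where $G_u$ is a form of degree $d$ on the space of quadratic forms.

Since $U$ is dense, it contains six points $u$ for which the evaluations $q\mapsto q(u)$ are a system of linear coordinates on this space. In these coordinates on the target, $\Phi(f)$ is given by the six forms $c_uG_u$. So $\deg\Phi(f)\le d$.
\end{proof}

\end{document}
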